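\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathscr{A}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}}
\def\U{\mathscr{U}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\PP{\mathcal{P}}
\def\FF{\mathfrak{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Po{\mathbb{P}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\UT{\mathsf{UT}}
\def\OU{\mathsf{OU}}
\def\OUl{\mathsf{OU}^{\mathrm{loc}}}
\def\Fin{\mathrm{Fin}}

\begin{document}

\title[Idempotent ultrafilters from ultrafilters on ordinals]
{Idempotent ultrafilters\\ from ultrafilters on ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

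\begin{abstract}
We prove in $\ZF$ that one fine ultrafilter on the finite subsets of a
sufficiently large ordinal turns every ultrafilter on $\N$ into an
idempotent ultrafilter that extends all of its additive subfilters. Hence
the \emph{Ultrafilter Theorem} for a single \emph{aleph} implies that every
additive filter extends to an idempotent ultrafilter. A relativized form of
this result has a strictly weaker hypothesis than the theorem of Di Nasso
and Tachtsis. In three classes of models we show that the conclusion is
equivalent to the \emph{Ultrafilter Theorem} for $\N$.
\end{abstract}

\maketitle

\section*{Introduction}

Since the Galvin--Glazer proof of Hindman's Theorem, the idempotents of the
semigroup $(\beta\N,\oplus)$ have been a basic tool in the combinatorics of
numbers (see \cite{hs}). Their classical construction, through the
\emph{Ellis--Numakura Lemma}, uses Zorn's Lemma, and so does the
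construction by filters due to T.~Papazyan \cite{p}. In 2017, M.~Di Nasso
and E.~Tachtsis \cite{dt} showed that much less is needed. They introduced
additive filters, which correspond to the closed sub-semigroups of
$\beta\N$, and derived the statement
\begin{itemize}
\item[$(a)$] every additive filter is included in an idempotent ultrafilter
\end{itemize}
from the Ultrafilter Theorem for the continuum, $\UT(\R)$. Their proof
actually works under the weaker principle $\UT^*(\N)$, which asserts that a
single function assigns to each filter on $\N$ an ultrafilter extending it.
Tachtsis \cite{ta} derived the general Ellis--Numakura Lemma from the full
Ultrafilter Theorem. More recently, D.~Fern\'andez-Bret\'on,
J.~Navarro-Castillo and J.~Soria-Rojas \cite{fns} proved that $(a)$ does not
imply $\UT(\R)$ and, assuming a conjecture of A.~Blass, that a non-principal
ultrafilter on $\N$ does not yield an idempotent one. As far as we know,
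$\UT^*(\N)$ has remained the weakest known sufficient condition for $(a)$.

The arguments in \cite{dt,ta} select a point from each closed set met along
a transfinite recursion. Here we show that only the first point has to be
selected, provided that one can take limits of well-ordered sequences. Let
$\kappa$ be the least ordinal that does not inject into $\PP(\R)$, and let
$\OU$ state that one can assign to each limit ordinal $\lambda<\kappa$ an
ultrafilter on $\lambda$ with no bounded members. We prove that, under
$\OU$, \emph{an additive filter that is included in some ultrafilter is
included in an idempotent one}. In particular, $\UT(\kappa)$ implies $(a)$.
The same argument derives the general Ellis--Numakura Lemma from the
Ultrafilter Theorem for well-orderable sets.

For $(a)$, it is enough that $\OU$ hold in suitable inner models. Writing
$\OUl$ for this weaker assumption, we obtain in $\ZF$:
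$$\begin{array}{ccccccccc}
&&&&\UT(\kappa)\\
&&&&\Downarrow\\
\UT(\R)&\Rightarrow&\UT^*(\N)&\Rightarrow&\UT(\N)+\OUl&\Rightarrow&(a)
&\Rightarrow&\UT(\N).
\end{array}$$
The second horizontal implication cannot be reversed: we construct a model
where every filter on every ordinal extends to an ultrafilter and
$\UT^*(\N)$ fails.

By the last implication, the best conceivable result would be that $(a)$ is
equivalent to $\UT(\N)$. We do not settle this in $\ZF$ alone. We prove it
under $\OUl$; in all models of the form $L(\R)[E]$; and in all models with
the same sets of ordinals as a Solovay model. We also answer three of the
questions raised in \cite{dt}.\footnote{~Results and questions of
\cite{dt} are numbered as in its arXiv version of January 2017.}

\medskip
\section{Preliminary facts}

We follow the notation of \cite{dt}. Thus $\N$ is the set of positive
integers, all filters are proper, and $\UT(X)$ states that each filter on
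$X$ is included in an ultrafilter. We identify $\R$ with $\PP(\N)$.

For $A\subseteq\N$ and a filter $\G$ on $\N$, put $A-n=\{m\mid m+n\in A\}$
and $A_\G=\{n\mid A-n\in\G\}$. The \emph{pseudo-sum} of two filters is
$\F\oplus\G=\{A\mid A_\G\in\F\}$. With this operation, the Hausdorff space
$\beta\N$ of ultrafilters on $\N$ is a \emph{right-topological semigroup}:
the operation is associative and each map $\U\mapsto\U\oplus\V$ is
continuous.

\begin{definition}[\cite{dt}]
A filter $\F$ on $\N$ is \emph{additive} if $\F\subseteq\F\oplus\V$ for all
ultrafilters $\V\supseteq\F$.
\end{definition}

If $\F$ is additive, then $\{\U\in\beta\N\mid\U\supseteq\F\}$ is a (possibly
empty) closed sub-semigroup, because
$\F\subseteq\F\oplus\V\subseteq\U\oplus\V$ whenever $\U,\V\supseteq\F$.
A filter is \emph{idempotent} if $\F\subseteq\F\oplus\F$; such a filter is
additive. Besides $(a)$, we will consider its consequences
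\begin{itemize}
\item[$(b)$] every idempotent filter is included in an idempotent
ultrafilter;
\item[$(c)$] there is an idempotent ultrafilter on $\N$.
\end{itemize}

\begin{proposition}[$\ZF$]\label{necessary}
$(a)\Rightarrow(b)\Rightarrow\UT(\N)$.
\end{proposition}

\begin{proof}
Only the second implication needs a proof. Let $\F$ be a filter on $\N$. If
$\bigcap\F\neq\emptyset$, a principal ultrafilter extends $\F$; so we may
assume that $\F$ contains the cofinite sets. Let $A^\sharp$ be the set of
nonempty finite sums of distinct powers $2^n$ with $n\in A$. The sets
$A^\sharp$ with $A\in\F$ generate a filter $\G$. For $m\in A^\sharp$ we have
$A^\sharp-m\supseteq(A\setminus\{1,\ldots,m\})^\sharp$, and so $\G$ is
idempotent. By $(b)$ there is an ultrafilter $\U\supseteq\G$. Its image under
the map that sends $m\in\N^\sharp$ to the least exponent in its binary
expansion is an ultrafilter extending $\F$.
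\end{proof}

It is known that $\UT(\N)$ is equivalent to the compactness of $2^\R$
\cite{k}; see also \cite{hkt}. We need an explicit form of one direction.

\begin{proposition}[$\ZF$]\label{compact}
Let $I$ be a surjective image of $\R$, and consider finitely satisfiable
sets $\Gamma$ of propositional formulas with variables in $I$.
\begin{enumerate}
\item If $\UT(\N)$ holds, then each such $\Gamma$ is satisfiable.
\item If $\UT^*(\N)$ holds, then there is a function that gives a satisfying
assignment for each such $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\N$ with the set of pairs $(n,s)$ where
$s\subseteq\PP(\{1,\ldots,n\})$. The sets
$J_x=\{(n,s)\mid x\cap\{1,\ldots,n\}\in s\}$ for $x\in\R$ form Hausdorff's
independent family. Fix a surjection $\pi:\R\to I$. Let $\Gamma'$ consist of
the formulas with variables in $\R$ that $\pi$ sends into $\Gamma$, together
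with the formulas $x\leftrightarrow y$ where $\pi(x)=\pi(y)$. Substituting
$J_x$ for $x$ turns each formula of $\Gamma'$ into a subset of $\N$. Since
$\Gamma'$ is finitely satisfiable, by independence these subsets generate a
filter $\F_\Gamma$. For any ultrafilter $\U\supseteq\F_\Gamma$, declaring
$\pi(x)$ true exactly when $J_x\in\U$ is a well-defined assignment that
satisfies $\Gamma$. Both claims follow.
\end{proof}

Although $\ZF$ does not prove that $\beta\N$ is compact, it proves that every
ultrafilter $\W$ on the set $\beta\N$ converges, namely to
$\{A\mid\{\U\mid A\in\U\}\in\W\}$. It also proves that every ultrafilter on a
compact space converges. In a Hausdorff space where all ultrafilters
converge, each family $\langle t_i\mid i\in I\rangle$ has a unique limit
$\lim_{\W}t_i$ along each ultrafilter $\W$ on $I$, and continuous maps
preserve these limits.

We will use the following standard facts of $\ZF$ (see \cite{j}). The
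\emph{Hartogs number} $\aleph(X)$ is the least ordinal that does not inject
into $X$. For each set $p$, the sets that are \emph{ordinal definable} from
the parameter $p$ form a class that has a well-ordering; the class and the
well-ordering are definable uniformly in $p$. For each set $E$, the class
$L(\R)[E]$ of sets constructible over $\R$ relative to the predicate $E$ is an
inner model of $\ZF$. It contains $\R$ and $E\cap L(\R)[E]$, and it satisfies
that every nonempty set is a surjective image of $\mu\times\R$ for some
ordinal $\mu$.

\medskip
\section{Ultrafilters on ordinals}

Our hypothesis is the following.

\begin{definition}
A \emph{tail ultrafilter} on a limit ordinal $\lambda$ is an ultrafilter
that contains $\lambda\setminus\alpha$ for all $\alpha<\lambda$. We denote by
$\OU(\kappa)$ the statement that there is a sequence
$\langle\W_\lambda\mid\lambda<\kappa\text{ limit}\rangle$ where $\W_\lambda$
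is a tail ultrafilter on $\lambda$, and we write $\OU$ for
$\OU(\aleph(\PP(\R)))$.\footnote{~Sequences of this kind, for
$\kappa=\omega_1$, appear among the examples in \cite{kz}.}
\end{definition}

Such a sequence can be read off from one ultrafilter. An ultrafilter on the
set $\Fin(\kappa)$ of finite subsets of $\kappa$ is \emph{fine} if it
contains $\{s\mid\alpha\in s\}$ for all $\alpha<\kappa$.

\begin{proposition}[$\ZF$]\label{fine}
Let $\kappa$ be an infinite ordinal. If there is a fine ultrafilter on
$\Fin(\kappa)$, then $\OU(\kappa)$ holds. In particular, $\UT(\kappa)$
implies $\OU(\kappa)$.
\end{proposition}

\begin{proof}
Let $\W_\lambda$ be the image of the fine ultrafilter under the map
$s\mapsto\max((s\cap\lambda)\cup\{0\})$. For the last claim, the sets
$\{s\mid\alpha\in s\}$ generate a filter on $\Fin(\kappa)$, which is in
bijection with $\kappa$.
\end{proof}

The next proof keeps the algebraic part of the Ellis--Numakura argument, but
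replaces closed sets by well-ordered sets that are closed only under certain
prescribed limits. Right translations preserve this weaker property, and no
compactness is needed to see it.

\begin{theorem}[$\ZF$]\label{ellis}
Let $S$ be a Hausdorff right-topological semigroup on which every ultrafilter
converges, and assume $\OU(\aleph(S))$. Then there is a function $e:S\to S$
such that, for each $v\in S$, the element $e(v)$ is idempotent and belongs to
every closed sub-semigroup that contains $v$.
\end{theorem}

\begin{proof}
Let $\kappa=\aleph(S)$, fix a sequence $\langle\W_\lambda\rangle$ witnessing
$\OU(\kappa)$, and let $v\in S$. Let $p$ be the tuple consisting of $S$, its
topology, its operation, the sequence $\langle\W_\lambda\rangle$, and $v$. In
this proof, \emph{definable} means ordinal definable from $p$, and
\emph{first} refers to the canonical well-ordering of the definable sets.

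Let $K$ be the intersection of all closed sub-semigroups containing $v$, and
let $T$ be the set of definable elements of $K$. Call a set $C\subseteq T$
\emph{stable} if:
\begin{itemize}
\item $C$ is definable, nonempty, and closed under products;
\item $\lim_{\W_\lambda}t_\beta\in C$ for every limit $\lambda<\kappa$ and
every definable sequence $\langle t_\beta\mid\beta<\lambda\rangle$ of
elements of $C$.
\end{itemize}
The set $T$ is stable. Indeed $v\in T$, the set $K$ is a closed
sub-semigroup, and products of definable elements and limits of definable
sequences are definable.

We first find a minimal stable set. Put $C_0=T$. Let $C_{\alpha+1}$ be the
first stable proper subset of $C_\alpha$, and stop if there is none. At a
limit $\lambda$, put $C_\lambda=\bigcap_{\alpha<\lambda}C_\alpha$. To see that
$C_\lambda$ is stable, we only have to check that it is nonempty. For
$\beta<\lambda$, let $t_\beta$ be the first element of
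$C_\beta\setminus C_{\beta+1}$. The map $\beta\mapsto t_\beta$ injects
$\lambda$ into $S$, so $\lambda<\kappa$ and we can form
$t=\lim_{\W_\lambda}t_\beta$. For each $\alpha<\lambda$, the sequence
$\langle t_{\max\{\alpha,\beta\}}\mid\beta<\lambda\rangle$ is definable and
lies in $C_\alpha$. Its limit is $t$, because $\W_\lambda$ is a tail
ultrafilter. Hence $t\in C_\alpha$ for all $\alpha<\lambda$, as required.
Since every limit stage that is reached is less than $\kappa$, the recursion
stops, and it stops at a minimal stable set $C$.

Let $u$ be the first element of $C$. We claim that $Cu=\{tu\mid t\in C\}$ is
stable. It is a nonempty definable subset of $C$, and it is closed under
products since $(tu)(t'u)=(tut')u$. Given a limit $\lambda<\kappa$ and a
definable sequence $\langle s_\beta\mid\beta<\lambda\rangle$ in $Cu$, let
$t_\beta$ be the first element of $C$ with $t_\beta u=s_\beta$. The sequence
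$\langle t_\beta\rangle$ is definable, and by continuity of $t\mapsto tu$,
$$\lim\nolimits_{\W_\lambda}s_\beta\ =\
\bigl(\lim\nolimits_{\W_\lambda}t_\beta\bigr)\,u\ \in\ Cu.$$
This proves the claim, and so $Cu=C$ by minimality.

It follows that the definable set $D=\{t\in C\mid tu=u\}$ is nonempty. It is
closed under products and, again by continuity of $t\mapsto tu$, under the
required limits. Thus $D$ is stable, $D=C$, and $uu=u$. Put $e(v)=u\in K$.
The construction is uniform in $v$, so it defines a function.
\end{proof}

\begin{corollary}[$\ZF$]
If every filter on a well-orderable set extends to an ultrafilter, then every
nonempty compact Hausdorff right-topological semigroup has an idempotent.
\end{corollary}

\begin{proof}
Combine Proposition \ref{fine} and Theorem \ref{ellis}.
\end{proof}

\begin{theorem}[$\ZF+\OU$]\label{main}
There is a function $e:\beta\N\to\beta\N$ such that each $e(\V)$ is an
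idempotent ultrafilter that includes every additive filter $\F\subseteq\V$.
In particular, $(c)$ holds.
\end{theorem}

\begin{proof}
Since $\beta\N\subseteq\PP(\R)$, we have $\aleph(\beta\N)\le\aleph(\PP(\R))$,
and Theorem \ref{ellis} applies to $\beta\N$. If $\F\subseteq\V$ is additive,
the ultrafilters extending $\F$ form a closed sub-semigroup that contains
$\V$, and hence $e(\V)$. For $(c)$, take $\V$ principal.
\end{proof}

\begin{corollary}[$\ZF$]\label{aleph}
Let $\kappa=\aleph(\PP(\R))$. Then $\UT(\kappa)$ implies $(a)$.
\end{corollary}

\begin{proof}
$\UT(\kappa)$ implies both $\UT(\N)$ and $\OU$.
\end{proof}

Being an idempotent ultrafilter is absolute between models with the same
reals. This allows us to weaken the hypothesis further.

\begin{definition}
$\OUl$ is the statement that for every $X\subseteq\R$ there is a set $E$ such
that $X\in L(\R)[E]$ and $L(\R)[E]$ satisfies $\OU$.
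\end{definition}

Notice that $\OU$ implies $\OUl$. Indeed, let $E$ be the disjoint union of
$X$ and $\{(\lambda,Y)\mid Y\in\W_\lambda\}$. The sequence of traces of the
$\W_\lambda$ on $L(\R)[E]$ belongs to that model, and the value of
$\aleph(\PP(\R))$ computed there is at most the true one.

\begin{theorem}[$\ZF+\OUl$]\label{local}
An additive filter is included in an idempotent ultrafilter if and only if it
is included in some ultrafilter. Consequently, $(a)$, $(b)$ and $\UT(\N)$ are
equivalent.
\end{theorem}

\begin{proof}
Let $\F$ be additive and let $\V\supseteq\F$ be an ultrafilter. Code the pair
$(\F,\V)$ by a set of reals, and take a model $M=L(\R)[E]$ of $\OU$ that
contains it. The ultrafilters on $\N$ of $M$ are true ultrafilters, so $\F$ is
additive in $M$. Theorem \ref{main}, applied in $M$, gives an idempotent
ultrafilter extending $\F$. The last claim now follows from Proposition
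\ref{necessary}.
\end{proof}

\medskip
\section{Comparing the hypotheses}

We first check that Theorem \ref{local} covers the hypotheses of \cite{dt}.
The first part of the next result is a variant of a theorem of D.~Pincus and
A.~Blass on small violations of choice \cite{bl}.

\begin{proposition}[$\ZF+\UT^*(\N)$]\label{loeb}
If $\PP(Y)$ is a surjective image of $\mu\times\R$ for some ordinal $\mu$,
then $\UT(Y)$ holds. Moreover, $\OUl$ holds.
\end{proposition}

\begin{proof}
Let $\sigma:\mu\times\R\to\PP(Y)$ be onto, and let $\G_0$ be a filter on $Y$.
We define an increasing sequence of filters $\G_\xi$ for $\xi\le\mu$, taking
unions at limits. Given $\G_\xi$, let $\Gamma_\xi$ be the set of formulas with
variables in $\R$ that become members of $\G_\xi$ when each $x$ is replaced
by $\sigma(\xi,x)$. Finitely many members of $\G_\xi$ have a common point, so
$\Gamma_\xi$ is finitely satisfiable. A function as in Proposition
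\ref{compact}(2), fixed in advance, gives a satisfying assignment. Add to
$\G_\xi$ the set $\sigma(\xi,x)$ for each true $x$, and its complement for
each false $x$. If a finite intersection of added sets were disjoint from a
member of $\G_\xi$, the negation of a true conjunction would belong to
$\Gamma_\xi$. So these sets generate a filter $\G_{\xi+1}$ together with
$\G_\xi$. Finally, $\G_\mu$ is an ultrafilter.

Now let $\Phi$ witness $\UT^*(\N)$ and let $X\subseteq\R$. Let $E$ be the
disjoint union of $X$ and $\{(\F,A)\mid A\in\Phi(\F)\}$, and put
$M=L(\R)[E]$. Both $X$ and the restriction of $\Phi$ to the filters in $M$
belong to $M$. By the first part, applied in $M$, this model satisfies
$\UT(Y)$ for all $Y$, and hence $\OU$ by Proposition \ref{fine}.
\end{proof}

Recall that $\UT(\R)$ implies $\UT^*(\N)$ (see \cite{hkt} or
\cite[Proposition 3.4]{dt}). The first model below shows that
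$\UT(\N)+\OUl$ is strictly weaker than both.

\begin{theorem}\label{models}
If $\ZF$ is consistent, then so is each of the following theories:
\begin{enumerate}
\item $\ZF$ $+$ ``$\,\UT(\kappa)$ for all ordinals $\kappa$'' $+$
$\neg\UT^*(\N)$;
\item $\ZF$ $+$ ``$\,\OU(\kappa)$ for all ordinals $\kappa$'' $+$
$\neg\UT(\N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use a symmetric extension (see \cite{j}) of a model of $V=L$. Let
$\Po$ consist of the pairs $p=(p_0,p_1)$ of finite partial functions from
$\omega\times\omega$ to $2$ and to $\omega$, respectively. A generic filter
$G$ gives a set $A=\{a_i\mid i<\omega\}$ of Cohen reals and functions
$f_k:A\to\omega$ for $k<\omega$. Here $p_0(i,m)$ is the $m$-th digit of $a_i$,
and $p_1(k,i)$ is the value $f_k(a_i)$.

Consider the pairs $g=(\sigma,\pi)$, where $\sigma$ is a permutation of
$\omega$ and $\pi=\langle\pi_{k,i}\rangle$ is a family of permutations of
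$\omega$ such that $i\mapsto\pi_{k,i}$ is eventually constant for each $k$.
They form a group of automorphisms of $\Po$, acting by
$$(gp)_0(\sigma i,m)=p_0(i,m),\qquad
(gp)_1(k,\sigma i)=\pi_{k,i}(p_1(k,i)).$$
For finite $E\subseteq\omega$ and $n<\omega$, let $H(E,n)$ be the subgroup
where $\sigma$ fixes $E$ pointwise and $\pi_{k,i}$ is the identity for all
$k<n$ and all $i$. These subgroups generate a normal filter. Indeed, given
$g=(\sigma,\pi)$, take a finite $E'\supseteq E$ outside which
$i\mapsto\pi_{k,i}$ is constant for each $k<n$; then
$g^{-1}H(\sigma[E'],n)g\subseteq H(E,n)$. Let $M$ be the resulting symmetric
model.

Let $\Po_n$ be the set of conditions with
$\mathrm{dom}(p_1)\subseteq n\times\omega$. Let $M_n$ be the symmetric model
given by $\Po_n$, the permutations $\sigma$, and finite supports. Then
$M_0\subseteq M_1\subseteq\cdots\subseteq M$. The forcing $\Po_n$ is the
finite-support product of $\omega$ copies of a countable atomless forcing,
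and $\sigma$ permutes the copies. So $M_n$ is a copy of the basic Cohen model,
and it satisfies the full Ultrafilter Theorem by \cite{hl}. As usual in that
model, each set of ordinals in $M_n$ lies in the extension generated by
finitely many of the copies. Since the values $f_k(a_i)$ are integers, such a
set lies in $M_0$.

We claim that \emph{if $X\in M$ and $X\subseteq M_0$, then $X\in M_n$ for
some $n$}. Let $\dot X$ be a name for $X$ fixed by $H(E,n)$. Let $D$ be the
set of hereditarily symmetric $\Po_0$-names of rank below an ordinal so large
that each element of $X$ has a name in $D$. Suppose that $\tau\in D$ and
$p\Vdash\tau\in\dot X$, and let $p'$ be the restriction of $p$ to $\Po_n$. For
any $q\le p'$ there is $g\in H(E,n)$ with $\sigma$ the identity such that $gp$
is compatible with $q$: use finitely many transpositions $\pi_{k,i}$ with
$k\ge n$. As $g$ fixes $\tau$ and $\dot X$, it follows that
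$p'\Vdash\tau\in\dot X$. Hence
$$\{(\tau,p)\in D\times\Po_n\mid p\Vdash\tau\in\dot X\}$$
is a hereditarily symmetric $\Po_n$-name for $X$ with support $E$, and the
claim is proved.

By the claim, $M$ and $M_0$ have the same sets of ordinals. So a filter on an
ordinal $\kappa$ in $M$ is a subset of $M_0$, and by the claim again it lies
in some $M_n$. There it extends to an ultrafilter, which remains an
ultrafilter in $M$. Thus $M$ satisfies $\UT(\kappa)$.

Suppose that $\UT^*(\N)$ holds in $M$. For $X,Y\subseteq\R$, the formulas that
are true under both characteristic functions $\chi_X$ and $\chi_Y$ have no
other common satisfying assignment. So Proposition \ref{compact}(2) gives a
choice function $c\in M$ for the pairs of sets of reals. Let $\dot c$ be a
name for it fixed by $H(E,n)$, and let $\dot X_j$ be the canonical name for
$X_j=f_n^{-1}(j)$. These sets are forced to be nonempty and pairwise
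disjoint. Take $j\ne j'$ outside $\{f_n(a_i)\mid i\in E\}$, named so that
$c(\{X_j,X_{j'}\})=X_j$. Let $q\in G$ force that $\dot c$ is a function
satisfying this equality, and assume that $q_1(n,i)$ is defined for all
$i\in E$.

Define $g\in H(E,n)$ as follows. Each $\pi_{n,i}$ is the transposition of $j$
and $j'$, and the other $\pi_{k,i}$ are the identity. The permutation $\sigma$
fixes $E$ and sends the other indices $i$ occurring in $q$ to indices that do
not occur in $q$. Then $gq$ is compatible with $q$. But $g$ fixes $\dot c$ and
exchanges $\dot X_j$ with $\dot X_{j'}$, so $gq$ forces
$\dot c(\{\dot X_j,\dot X_{j'}\})=\dot X_{j'}$, a contradiction.

\smallskip
(2) Use the forcing $\Po_1$, the automorphisms for which $\pi_{0,i}$ does not
depend on $i$, and the filter generated by the subgroups where $\sigma$ fixes
a finite set pointwise, with no condition on $\pi$. The symmetric model $M'$
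satisfies $M_0\subseteq M'\subseteq M_1$. It therefore has the same sets of
ordinals as $M_0$, and inherits $\OU(\kappa)$ for all $\kappa$.

The equivalence relation $f_0(a)=f_0(a')$ on $A$ has an invariant name, so the
set $Q$ of its classes belongs to $M'$ and is there a surjective image of
$\R$. Assume $\UT(\N)$ in $M'$, and apply Proposition \ref{compact}(1) to the
formulas $(X,Y)\leftrightarrow\neg(Y,X)$ for distinct $X,Y\in Q$. This gives a
choice function for the pairs from $Q$, which is refuted by the automorphism
$g$ used above, with $n=0$.
\end{proof}

\begin{remark}
In $M'$ statement $(c)$ holds, while $(b)$ fails by Proposition
\ref{necessary}. So Question (5) of \cite{dt}, whether $(c)$ implies $(b)$,
has a negative answer. That a non-principal ultrafilter on $\N$ does not
yield $\UT(\N)$ was proved in \cite{hakt}.
\end{remark}

We now turn to two situations where $\UT(\N)$ itself provides the required
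ultrafilters on ordinals. The first includes all models of the form
$L(\R)[E]$.

\begin{theorem}[$\ZF$]\label{svc}
Assume that $\PP(\R)$ is a surjective image of $\mu\times\R$ for some ordinal
$\mu$. Then $(a)$, $(b)$, $\UT(\N)$, $\UT^*(\N)$ and $\UT(\R)$ are all
equivalent.
\end{theorem}

\begin{proof}
By Propositions \ref{necessary} and \ref{loeb} and Theorem \ref{local}, it is
enough to derive $\UT^*(\N)$ from $\UT(\N)$. Fix a surjection
$\sigma:\mu\times\R\to\PP(\R)$. Let $\F_{\xi,x}=\sigma(\xi,x)$ if this is a
filter on $\N$, and $\F_{\xi,x}=\{\N\}$ otherwise. Put
$\FF_\xi=\{\F_{\xi,x}\mid x\in\R\}$. A \emph{selector} for a family of filters
is a function that assigns to each of them an ultrafilter extending it.

We claim that there is a real $r$ such that every $\FF_\xi$ has a selector
that is ordinal definable from $(\sigma,r)$. If not, for each $r$ let $\xi(r)$
be the least counterexample, and let $\FF=\bigcup_{r\in\R}\FF_{\xi(r)}$. The
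set $\FF\times\PP(\N)$ is a surjective image of $\R$. Using its elements as
variables, write down the formulas saying that
$\{A\mid(\F,A)\text{ is true}\}$ is an ultrafilter extending $\F$, for each
$\F\in\FF$. Any finitely many of them are satisfied by principal ultrafilters.
So $\FF$ has a selector $\Psi$, by Proposition \ref{compact}(1). Under a
definable bijection between $\R^3$ and $\R$, the set
$$\{(r,x,A)\mid A\in\Psi(\F_{\xi(r),x})\}$$
corresponds to some $\sigma(\eta,r^*)$. But then the restriction of $\Psi$ to
$\FF_{\xi(r^*)}$ is ordinal definable from $(\sigma,r^*)$, against the choice
of $\xi(r^*)$.

Fix $r$ as in the claim, and let $\Psi_\xi$ be the first selector for
$\FF_\xi$ that is ordinal definable from $(\sigma,r)$. Then $\UT^*(\N)$ is
witnessed by $\Phi(\F)=\Psi_\xi(\F)$, where $\xi$ is least with
$\F\in\FF_\xi$.
\end{proof}

The second situation puts no restriction on the sets of reals. It includes
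every model with the same sets of ordinals as the choiceless Solovay model,
and in particular the balanced extensions studied in \cite{lz,kz}.

\begin{theorem}[$\ZF$]\label{solovay}
Let $N$ be an inner model of $\ZFC$ in which the true $\omega_1$ is a strong
limit cardinal. Assume that every set of ordinals belongs to a generic
extension of $N$ by a forcing whose cardinality in $N$ is less than the true
$\omega_1$. Then $\UT(\N)$ implies $\OU(\kappa)$ for all $\kappa$. Hence
$(a)$, $(b)$ and $\UT(\N)$ are equivalent.
\end{theorem}

\begin{proof}
Assume $\UT(\N)$. By an \emph{$N$-ultrafilter} we mean an element of $N$ that
is an ultrafilter in $N$, and $g_*p$ denotes the image of such a $p$ under a
map $g\in N$, computed in $N$.

\smallskip
\emph{Step 1. One can assign to each $N$-ultrafilter $p$ on an ordinal
$\mu<\omega_1$ a true ultrafilter $\widehat p\supseteq p$ on $\mu$ so that}
\begin{equation}\tag{$\star$}
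Z\in\widehat{g_*p}\ \Longleftrightarrow\ g^{-1}(Z)\in\widehat p
\end{equation}
\emph{for all $\nu<\omega_1$, all $g:\mu\to\nu$ in $N$, and all
$Z\subseteq\nu$.}

These requirements form a set of propositional formulas whose variables are
the pairs $(p,Z)$ with $Z\subseteq\bigcup p$. Each $p$ is countable, by the
strong limit assumption. So each variable has countable transitive closure
and is coded by a real. By Proposition \ref{compact}(1), it suffices to check
finite satisfiability, and we will do so with principal ultrafilters.

Finitely many requirements involve distinct $N$-ultrafilters
$p_1,\ldots,p_n$, on ordinals $\mu_1,\ldots,\mu_n$. Let $A_i\in p_i$ be the
intersection of the members of $p_i$ that they require to be in
$\widehat{p_i}$. List the instances of $(\star)$ among them as
$(i_l,j_l,g_l,Z_l)$ for $l<k$, where $(g_l)_*p_{i_l}=p_{j_l}$. We need points
$a_i\in A_i$ such that
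\begin{equation}\tag{$\star\star$}
a_{j_l}\in Z_l\ \Longleftrightarrow\ g_l(a_{i_l})\in Z_l
\qquad\text{for all }l<k.
\end{equation}
Suppose there are none. The assertion that $(\star\star)$ fails for every
tuple in $A_1\times\cdots\times A_n$ is expressed by a set $\Delta$ of
propositional formulas in the variables ``$b\in Z_l$'', for $l<k$ and
$b<\mu_{j_l}$. The set $\Delta$ depends only on the $A_i$ and the $g_l$, so it
belongs to $N$. It is satisfiable, hence finitely satisfiable in $N$. By
compactness in $N$, there are sets $Z_l'\subseteq\mu_{j_l}$ in $N$ for which
$(\star\star)$ also fails for every tuple.

Now consider, for each $i$, the sets $Z'_l$ with $j_l=i$, the sets
$g_l^{-1}(Z_l')$ with $i_l=i$, and their complements. Pick $a_i\in A_i$ in all
those among them that belong to $p_i$. Then for every $l$,
$$a_{j_l}\in Z'_l\ \Leftrightarrow\ Z'_l\in p_{j_l}\ \Leftrightarrow\
g_l^{-1}(Z'_l)\in p_{i_l}\ \Leftrightarrow\ g_l(a_{i_l})\in Z'_l,$$
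a contradiction.

\smallskip
\emph{Step 2. Each $N$-ultrafilter $w$ on an arbitrary ordinal $\lambda$
extends to a true ultrafilter $\W$, defined from $w$ and the assignment of
Step 1.}

Every $Y\subseteq\lambda$ has the form $f^{-1}(Z)$, where $f:\lambda\to\mu$ is
in $N$, $\mu<\omega_1$, and $Z\subseteq\mu$. Indeed, let $\dot Y\in N$ be a
name for $Y$ in a forcing $\mathbb{Q}$ as in the hypothesis. Whether
$\beta\in Y$ depends only on the set
$\{q\in\mathbb{Q}\mid q\Vdash\check\beta\in\dot Y\}$, and in $N$ the power set
of $\mathbb{Q}$ has cardinality less than the true $\omega_1$. Put
$$Y\in\W\ \Longleftrightarrow\ Z\in\widehat{f_*w}.$$

Any two such maps $f,f'$ factor in $N$ as $f=g\circ h$ and $f'=g'\circ h$,
where $h$ maps $\lambda$ \emph{onto} an ordinal less than $\omega_1$: just
enumerate the pairs $(f(\beta),f'(\beta))$. If $f^{-1}(Z)=f'^{-1}(Z')$, then
$g^{-1}(Z)=g'^{-1}(Z')$, and $(\star)$ applied to $p=h_*w$ shows that the two
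representations give the same answer. So $\W$ is well defined. Since any two
subsets of $\lambda$ are represented through a common map $h$, and
$\widehat{h_*w}$ is an ultrafilter, $\W$ is an ultrafilter. Taking for $f$ the
characteristic function of a member of $w$ shows that $w\subseteq\W$.

\smallskip
Finally, apply Step 2 to a sequence that witnesses $\OU(\kappa)$ in $N$. The
last claim of the theorem follows from Theorem \ref{main} and Proposition
\ref{necessary}.
\end{proof}

\medskip
\section{Final remarks and open questions}

Two corollaries of $(a)$ are drawn in \cite[Propositions 4.2 and 4.3]{dt}
under $\UT(\R)$. The first is that every member of an additive filter is
\emph{additively large}, that is, it contains all finite sums of distinct
elements of some infinite set. The second is that an additive filter has an
additive extension deciding any given set. Questions (1) and (2) of \cite{dt}
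ask whether these hold in $\ZF$. Both can be answered by passing to an inner
model of choice, in the spirit of the argument for Hindman's Theorem in
\cite{c}.

\begin{proposition}[$\ZF$]\label{decide}
Let $\F$ be an additive filter, and let $\A\subseteq\PP(\N)$ be
well-orderable. Then there is an additive filter $\G\supseteq\F$ that contains
$A$ or $A^c$ for each $A\in\A$. Moreover, if $\UT(\N)$ holds, then every
member of $\F$ is additively large.
\end{proposition}

\begin{proof}
Enumerate $\A$ as $\langle A_\xi\rangle$, let $E=\{(\xi,n)\mid n\in A_\xi\}$,
and let $N=L[\F,E]$. This is a model of $\ZFC$ that includes $\A$, and
$\F_0=\F\cap N$ is a filter in $N$. If $p\supseteq\F_0$ is an $N$-ultrafilter,
then $\F\cup p$ generates a filter $\G_p$, because a set $B\in N$ that is
disjoint from a member of $\F$ has $B^c\in\F_0$. The filter $\G_p$ decides
every member of $\A$. Also, $B_\V=B_p$ whenever $B\in N$ and $\V\supseteq p$
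is an ultrafilter.

If $\F_0$ is additive in $N$, take $p\supseteq\F_0$ idempotent in $N$. For
$A\in\F$, $B\in p$ and an ultrafilter $\V\supseteq\G_p$, we have
$(A\cap B)_\V=A_\V\cap B_p\in\G_p$. So $\G_p$ is additive.

Otherwise, there are an $N$-ultrafilter $p\supseteq\F_0$ and a set
$A\in\F_0$ with $A_p\notin\F$. An ultrafilter $\V\supseteq\G_p$ would have
$A_\V=A_p\notin\F$, against the additivity of $\F$. So no ultrafilter extends
$\G_p$, and $\G_p$ is vacuously additive.

Under $\UT(\N)$ the second case cannot occur. Given $A\in\F$, take
$\A=\{A\}$. Then $A$ belongs to an idempotent ultrafilter of $N$, and so it is
additively large by the Galvin--Glazer theorem in $N$
\cite[Theorem 5.8]{hs}.
\end{proof}

Thus Question (2) has a positive answer. Question (1) has a negative one. In a
model with no non-principal ultrafilters on $\N$, the sets that contain all
but finitely many odd numbers form a vacuously additive filter, and the set of
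odd numbers is not additively large.

\begin{remark}
If $\G$ is as in Proposition \ref{decide} and $\U\supseteq\G$ is an
ultrafilter, then also $\U\oplus\U\supseteq\G$. So $\UT(\N)$ alone extends
each additive filter to an ultrafilter $\U$ that agrees with $\U\oplus\U$ on
any prescribed well-orderable family of sets.
\end{remark}

We leave the following questions open.

\begin{enumerate}
\item Does $\ZF+\UT(\N)$ prove $(a)$, or at least $(c)$?

\smallskip
\item Can $\aleph(\PP(\R))$ be replaced by $\aleph(\R)$ in Corollary
\ref{aleph}?
\end{enumerate}

\smallskip
A model giving a negative answer to the first question would have to violate
$\OUl$, as well as the hypotheses of Theorems \ref{svc} and \ref{solovay}.

\end{document}
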